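\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{Proof}{\noindent{\sl Proof} }{ $\diamondsuit$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\begin{document}
\title{On Jacobi Sums, Fermat Jacobians\\ and the Class Group of $\Q(\zeta_p)^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Angl\`es and Nuccio on Jacobi sums in $\Q(\zeta_p)$. The first provides Kummer generators for the even part of the class group modulo $p$. The second expresses Vandiver's Conjecture, one character at a time, through the jacobian of the Fermat curve over finite fields.
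\end{abstract}

Fix a prime $p\geq 5$, put $L=\Q(\zeta_p)$, and write $A$ for the $p$-part of the class group of $L$. Building on work of Iwasawa (\cite{IWA1}, \cite{IWA2}) and Greenberg (\cite{GRE}), Angl\`es and Nuccio obtained two results on $A^+$ (\cite{AN}, Corollaries 4.8 and 5.3). The first concerns a module $W\subset L^*$ which contains the Jacobi sums: if $pA^-=0$, then
$$A^+/pA^+\hookrightarrow \Gal(L(\sqrt[p]{W})/L).$$
The second concerns a finite $p$-group $\Gamma_a(\ell)$ of points on the jacobian of $X^p+Y^p=1$ in characteristic $\ell$: for odd $n$ with $3\leq n\leq p-2$ and $1+a^n\not\equiv(1+a)^n \pmod p$,
$$A(\omega^{1-n})=0\iff \Gamma_a(\ell)\text{ has rank $n$ for some prime }\ell\neq p.$$
We prove both (Theorem \ref{radical} and Corollary \ref{criterion}), and we also recover the structure theorems from which \cite{AN} deduces them.

In \cite{AN}, both results pass through the maximal abelian pro-$p$ extension of $L$ unramified outside $p$, the reflection theorem, and the Mazur--Wiles formula for the odd components of $A$. Gras's later treatment of Gauss sums and Vandiver's Conjecture (\cite{GRA}) uses the same tools. For the second result, \cite{AN} also needs Stickelberger's theorem, a congruence quoted from Uehara (\cite{UEH}), genus theory for function fields, and Iwasawa modules.

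Our proofs rest on two observations instead. First, each odd component of $W$ other than the $\omega$-component is a fixed multiple of the corresponding component of the group of ideals. The first result can be read off from this. Second, the factorization of a Jacobi sum into Gauss sums remains valid for the infinitesimal characters $x\mapsto\exp(s\ind x)$ in characteristic $p$. So the Jacobi sum modulo $p$ is determined by its derivative in one variable, whose coefficients are visibly indices of cyclotomic units. A point count then gives the rank of $\Gamma_a(\ell)$ in terms of these indices.

Beyond basic facts on cyclotomic fields and jacobians, the two proofs use the Hilbert class field, Chebotarev's theorem and Weil's fixed point formula for curves. There is one deeper input, the Mazur--Wiles formula (\ref{MW}) for cyclotomic units. It is used once, for the implication $\Rightarrow$ above, at the Chebotarev step where \cite{AN} needs it too. The resulting criterion for Vandiver's Conjecture as a whole does not depend on it.

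Several ingredients are due to others. The congruence in Lemma \ref{congruence} goes back to Kummer (\cite{KUM}; see \cite{IWA1}, \cite{MIK}, \cite{UEH}), and we only offer a short derivation. Viewing Jacobi sums as a beta function of two variables which factors into gamma functions is the idea of Ihara and Anderson (\cite{IHA}, \cite{AND}). The product over a coset of $p$-th powers which produces the units is classical (see \cite{ARU}, \S 3). Ideals are tensored with $\Z_p$ as in \cite{GRA}. The argument of Section 4 is Thaine's (\cite{THA}). That Frobenius acts through Jacobi sums on a Tate module of rank one is known from \cite{WEI} and \cite{GRE}, and is used in \cite{AN}.

\section{Notations}

Write $\zeta=\zeta_p$, $\pi=\zeta-1$, $\cO=\Z[\zeta]$, $E=\cO^*$ and $V=L^*/(L^*)^p$. The group $\Delta=\Gal(L/\Q)$ consists of the maps $\sigma_c:\zeta\mapsto\zeta^c$, and $\omega$ is its Teichm\"uller character. The fractional ideals prime to $p$ form a group $\cI$.

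A character $\rho:\Delta\to\Z_p^*$ has idempotent $e_\rho=\frac1{p-1}\sum_\sigma\rho(\sigma)^{-1}\sigma$. We put $M(\rho)=e_\rho M$ for a $\Z_p[\Delta]$-module, and $M(\rho)=e_\rho(M\otimes\Z_p)$ for a $\Z[\Delta]$-module. These functors are exact, and their values are written additively. The rank $d_pM$ is $\dim_{\F_p}M/pM$.

Let $K=\Q_p(\zeta)$, with ring of integers $\cO_K$ and valuation $v$ normalized by $v(\pi)=1$, and let $U=1+\pi^2\cO_K$. Then $K^*=\pi^{\Z}\times\mu_{p-1}\times\mu_p\times U$, and the logarithm maps $U$ isomorphically onto $\pi^2\cO_K$. Every principal ideal in $\cI$ has a generator in $U$, since a generator can be adjusted by the units $\zeta^i(1-\zeta^c)/(1-\zeta)$. If $u\in E$, then $u^{1-\sigma_{-1}}$ is a root of unity. Hence the elements of $E\cap U$ are real, and $E(\psi)=0$ for odd $\psi\neq\omega$.

Finally, let $S=\{3,5,\dots,p-2\}$. For $2\leq n\leq p-2$ and $1\leq a\leq p-2$, set
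$$\varepsilon_n=\prod_{c=1}^{p-1}(1-\zeta^{-c})^{c^{n-1}},\qquad \delta_n(a)=1+a^n-(1+a)^n\in\F_p.$$
The class of $\varepsilon_n$ in $V$ is $-e_{\omega^{1-n}}(1-\zeta^{-1})$, so it lies in $V(\omega^{1-n})$. The polynomial $\delta_n$ has degree $n-1<p-2$, so $\delta_n(a)\neq0$ for some $a$.

\section{Jacobi Sums modulo $p$}

Let $P$ be a prime of $\cO$ above $\ell\neq p$, with residue field $\F_q$. Define the homomorphism $\ind=\ind_P:\F_q^*\to\F_p$ by $x^{(1-q)/p}\equiv\zeta^{\ind x}\pmod P$. For $1\leq a\leq p-2$, consider the Jacobi sum
$$j=j_{1,a}(P)=-\sum_{x\in\F_q\setminus\{0,1\}}\zeta^{\ind x+a\ind(1-x)}.$$
It satisfies $j^{1+\sigma_{-1}}=q$ (\cite{WAS}, \S 6.1).

If $\mathfrak m$ is an ideal of a commutative $\F_p$-algebra and $\mathfrak m^{p-1}=0$, the series $\exp$ and $\log$, cut off after degree $p-2$, are inverse group isomorphisms between $\mathfrak m$ and $1+\mathfrak m$. This applies to the ideal $(\pi)$ of $\cO/p\cO$. With $\lambda=\log\zeta$, we get
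$$\cO/p\cO=\F_p[\lambda]/(\lambda^{p-1}),\qquad \zeta=\exp\lambda,\qquad \sigma_c\lambda=c\lambda.$$

\begin{Lemma}\label{congruence}
We have $j\in U$, and in $\cO/p\cO$:
$$\log j=\sum_{n\in S}\delta_n(a)\ind(\varepsilon_n)\frac{\lambda^n}{n!}.$$
\end{Lemma}
\begin{Proof}
We work in $\overline{\F}_p[s,t]/(s,t)^{p-1}$. For $x\in\F_q^*$, write $x^s=\exp(s\ind x)$. This is multiplicative in $x$, with $(-1)^s=1$ and $x^sx^t=x^{s+t}$. Moreover $\sum_{x\neq 0}x^s=0$, because $\sum_{c\in\F_p}c^m=0$ for $0\leq m\leq p-2$. Choose a nontrivial additive character $\xi:\F_q\to\overline{\F}_p^{\,*}$ and put
$$G(s)=-\sum_{x\neq0}x^s\xi(x),\qquad B(s,t)=-\sum_{x\neq0,1}x^s(1-x)^t.$$
In $G(s)G(t)=\sum_{x,y} x^sy^t\xi(x+y)$, group the terms according to $x+y$. Those with $x+y=0$ add up to $\sum_x x^{s+t}=0$, and the others give
$$G(s)G(t)=G(s+t)B(s,t).$$
Since $G(0)=1$, we may write $\log G(s)=\sum_{n=1}^{p-2}b_ns^n/n!$, and then
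\begin{equation}\label{beta}
\log B(s,t)=\sum_{n=2}^{p-2}b_n\,\frac{s^n+t^n-(s+t)^n}{n!}.
\end{equation}
This is divisible by $t$, so $B\equiv1+\log B\pmod{t^2}$. Comparing the coefficients of $s^{n-1}t$ gives, for $2\leq n\leq p-2$,
$$b_n=\sum_{x\neq0,1}(\ind x)^{n-1}\ind(1-x).$$
The elements $x$ of index $c\neq0$ are the roots of $X^{(q-1)/p}-\zeta^{-c}$, so the product of the corresponding $1-x$ is $1-\zeta^{-c}$. Therefore $b_n=\ind\varepsilon_n$.

Now (\ref{beta}) is an identity over $\F_p$, and the substitution $(s,t)=(\lambda,a\lambda)$ sends $B$ to $j$. In particular $j\equiv1\pmod{\pi^2}$. The terms with $n$ even vanish, since $\log j+\sigma_{-1}\log j=\log q=0$.
\end{Proof}

\begin{Corollary}\label{valuation}
1) For $n\in S$, we have $e_{\omega^n}j\notin U^p$ if and only if $\delta_n(a)\ind\varepsilon_n\neq0$.

\noindent 2) If such an $n$ exists, the smallest one equals $v(j-1)$. Otherwise $v(j-1)\geq p-1$, with equality if and only if $\ell^{p-1}\not\equiv1\pmod{p^2}$.
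\end{Corollary}
\begin{Proof}
1) Only the characters $1$ and $\omega$ occur in $\cO_K/\pi^2\cO_K$, so the $p$-adic logarithm identifies $U(\omega^n)$ with $\cO_K(\omega^n)$. On $U$ it agrees modulo $p$ with the truncated logarithm, which therefore identifies $(U/U^p)(\omega^n)$ with $\F_p\lambda^n$. Apply Lemma \ref{congruence}.

2) The elements $j-1$ and $\log j$ generate the same ideal of $\cO/p\cO$. This settles the first case, and shows that $j=1+pu$ with $u\in\cO$ in the second. Then $q=j^{1+\sigma_{-1}}\equiv1+2pu\pmod{p\pi}$, so $v(u)=0$ if and only if $q\not\equiv1\pmod{p^2}$. Finally, $\ell^{p-1}$ is a power of $q$ with exponent prime to $p$.
\end{Proof}

\section{The Module $W$ and the Ideal Class Group}

Let $\mathcal W$ be the group of $\Delta$-homomorphisms $f:\cI\to L^*\cap U$ for which there is $\beta\in\Z[\Delta]$ with $f(\alpha\cO)=\alpha^\beta$ for all $\alpha\in L^*\cap U$. The values of these maps generate the module $W$, and we put $W^{nr}=W\cap U^p$.

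Let $\psi\neq\omega$ be an odd character, and let $p^{k(\psi)}$ be the exponent of $A(\psi)$. The map $L^*\to\cI$ which sends $\alpha$ to the part of $\alpha\cO$ prime to $p$ has kernel $\pi^{\Z}E$, whose $\psi$-component is zero. We therefore regard $L^*(\psi)$ as a submodule of the torsion-free module $\cI(\psi)$, and
$$\cI(\psi)/L^*(\psi)=A(\psi).$$

\begin{Lemma}\label{lattice}
$W(\psi)=p^{k(\psi)}\cI(\psi)$.
\end{Lemma}
\begin{Proof}
An element $f\in\mathcal W$ induces a map $\cI(\psi)\to L^*(\psi)\subset\cI(\psi)$. This map is multiplication by $\psi(\beta)$ on the finite index submodule $L^*(\psi)$, hence everywhere. So $\psi(\beta)$ kills $A(\psi)$, and the image lies in $p^{k(\psi)}\cI(\psi)$.

Conversely, choose $e\in\Z[\Delta]$ congruent to $e_\psi$ modulo $p|A|$, and let $h'$ be the prime-to-$p$ part of the class number. Then $x=h'p^{k(\psi)}e$ kills the class group. For $\mathfrak a\in\cI$, take a generator $\gamma\in U$ of $\mathfrak a^x$ and put $f(\mathfrak a)=\gamma^{1-\sigma_{-1}}$. This does not depend on $\gamma$, because $E\cap U$ is real. Thus $f\in\mathcal W$ with $\beta=(1-\sigma_{-1})x$, and $\psi(\beta)\in p^{k(\psi)}\Z_p^*$.
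\end{Proof}

Let $H/L$ be the unramified abelian extension with group $A^+/pA^+$, and let $R\subset V$ be its Kummer radical. Let $\Psi$ be the set of odd $\psi\neq\omega$ with $A(\psi)\neq0$.

\begin{Theorem}\label{radical}
If $pA^-=0$, then
$$R=\bigoplus_{\psi\in\Psi}\frac{W^{nr}(L^*)^p}{(L^*)^p}(\psi).$$
Thus the $p$-th roots of these classes generate an extension of $L$ with group $A^+/pA^+$, and this group is a direct summand of $\Gal(L(\sqrt[p]W)/L)$.
\end{Theorem}
\begin{Proof}
By the Kummer pairing, $R$ has only odd components, and $R(\omega)=0$ because $A(1)=0$. Let $\psi\neq\omega$ be odd. The principal prime $\pi\cO$ splits completely in the Hilbert class field. So a class in $V(\psi)$ lies in $R$ if and only if its ideal in $\cI$ is a $p$-th power and it is a $p$-th power in $K$. The first condition defines the subgroup
$$\bigl(L^*(\psi)\cap p\,\cI(\psi)\bigr)/pL^*(\psi).$$
If $A(\psi)=0$, this subgroup is zero. Otherwise $k(\psi)=1$, so $p\,\cI(\psi)=W(\psi)$ by Lemma \ref{lattice}, and the subgroup is the image of $W(\psi)$. Since $W\subset U$ and $U\cap(K^*)^p=U^p$, the second condition cuts out the image of $W^{nr}(\psi)$.

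In particular $H\subset L(\sqrt[p]W)$. The restriction map on Galois groups splits, as $\F_p[\Delta]$ is semisimple.
\end{Proof}

Corollary 4.8 of \cite{AN} is written with all of $W^{nr}$. The restriction to $\Psi$ is implicit there, in the hypothesis $p\mid B_{1,\psi^{-1}}$ made before Corollary 4.7, which is equivalent to $\psi\in\Psi$ by the Herbrand--Ribet theorem. It cannot be dropped: the norm map belongs to $\mathcal W$, so $W^{nr}$ contains every prime $\ell\equiv1\pmod{p^2}$, and $L(\sqrt[p]{W^{nr}})/L$ is infinite.

Lemma \ref{lattice} also yields Theorems 3.3 and 4.5 of \cite{AN}. We record this, although nothing else here depends on it. Let $J$ be the group generated by all the $j_{1,a}(P)$, and let $\cX$ be the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $p$. Put $\theta=\frac1p\sum_{c=1}^{p-1}c\sigma_c^{-1}$, and let $m(\psi)$ be the $p$-adic valuation of $\psi(\theta)=B_{1,\psi^{-1}}$. A bar denotes closure in $U$.

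\begin{Corollary}\label{sequences}
Let $\psi\neq\omega$ be odd, and let $(M,r)$ be $(W,k(\psi))$ or $(J,m(\psi))$. Then $A(\psi)\simeq M(\psi)/p^rL^*(\psi)$, and there is an exact sequence
$$0\to\Tor_{\Z_p}\cX(\psi)\to A(\psi)\to\overline M(\psi)/p^rU(\psi)\to0.$$
\end{Corollary}
\begin{Proof}
We have $M(\psi)=p^r\cI(\psi)$. For $J$, this follows from Stickelberger's factorization $j_{1,a}(P)\cO=P^{(1+\sigma_a-\sigma_{1+a})\theta}$ (\cite{WAS}, \S 6.2), since $\psi=\omega^n$ with $n\in S$ and some $\delta_n(a)$ is nonzero. Multiplication by $p^r$ gives the isomorphism.

By class field theory, $U(\psi)$ is a submodule of $\cX(\psi)$ with quotient $A(\psi)$ (\cite{WAS}, Corollary 13.6). The Artin map $\cI(\psi)\to\cX(\psi)$ extends, up to sign, the natural surjection $L^*(\psi)\to U(\psi)$, and it induces the identity on $A(\psi)$. So it is onto, and $\overline M(\psi)=p^r\cX(\psi)$. As $U(\psi)$ is torsion-free, $\Tor_{\Z_p}\cX(\psi)$ embeds in $A(\psi)$ and is the kernel of $p^r$ on $\cX(\psi)$. Multiplication by $p^r$ now gives the sequence.
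\end{Proof}

\section{Cyclotomic Units and the Even Components}

Let $Cyc$ be the group of cyclotomic units of $L$. The theorem of Mazur and Wiles (\cite{MW}; see also \cite{WAS}, \S 15.3) states that, for every even character $\rho\neq1$,
\begin{equation}\label{MW}
|A(\rho)|=(E(\rho):Cyc(\rho)).
\end{equation}
We need it for only one half of the next lemma.

\begin{Lemma}\label{units}
Let $n\in S$ and $\rho=\omega^{1-n}$. Then $A(\rho)=0$ if and only if $\varepsilon_n\notin(L^*)^p$.
\end{Lemma}
\begin{Proof}
The submodule $Cyc(\rho)$ of $E(\rho)\simeq\Z_p$ is generated by $e_\rho(1-\zeta^{-1})$, and $E/E^p$ embeds in $V$. Hence
\begin{equation}\label{index}
\varepsilon_n\notin(L^*)^p\iff Cyc(\rho)=E(\rho).
\end{equation}
By (\ref{MW}), this holds if $A(\rho)=0$.

Suppose now that $\varepsilon_n\notin(L^*)^p$ and $A(\rho)\neq0$. Let $H_\rho/L$ be the unramified extension with group $(A/pA)(\rho)$. A group is not the union of two proper subgroups, so some element of $\Gal(H_\rho(\sqrt[p]{\varepsilon_n})/L)$ is nontrivial on both $H_\rho$ and $L(\sqrt[p]{\varepsilon_n})$. By Chebotarev's theorem, there is a prime $P$ above some $\ell\equiv1\pmod p$ with $\ind_P\varepsilon_n\neq0$ and $e_\rho[P]\neq0$ in $A/pA$.

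Let $b$ be a primitive root modulo $\ell$, so that $\tau:\zeta_\ell\mapsto\zeta_\ell^b$ generates $\Gal(L(\zeta_\ell)/L)$. The unit $1-\zeta^{-1}\zeta_\ell$ has norm $(1-\zeta^{-\ell})/(1-\zeta^{-1})=1$ to $L$. By Hilbert's Theorem 90, it equals $\tau(\alpha)/\alpha$ for some $\alpha$. Let $r_c$ be the valuation of $\alpha$ at the unique prime above $\sigma_c^{-1}P$. At this prime, $\tau$ is trivial on the residue field and multiplies the uniformizer $1-\zeta_\ell$ by a unit congruent to $b$. Hence $1-\zeta^{-1}\equiv b^{r_c}\pmod{\sigma_c^{-1}P}$, and so
$$\ind_P(1-\zeta^{-c})=r_c\ind_Pb.$$
The ideal of $\alpha$ is $\tau$-invariant and only the primes above $\ell$ ramify. Its norm is therefore $\prod_c(\sigma_c^{-1}P)^{r_c}$ times an $(\ell-1)$-th power, whence $\sum_cr_c\sigma_c^{-1}[P]=0$ in $A/pA$. Multiply by $(\ind_Pb)e_\rho$. As $\rho(\sigma_c^{-1})\equiv c^{n-1}$, we obtain $\ind_P(\varepsilon_n)\,e_\rho[P]=0$, a contradiction.
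\end{Proof}

\section{The Jacobian of the Fermat Curve}

Let $\ell$, $P$, $q$, $a$ and $j$ be as in Section 2. Let $\mathcal F$ be the projective curve $X^p+Y^p=1$ over $\F_\ell$, and let $H_a$ be the group generated by $h:(X,Y)\mapsto(\zeta^{-a}X,\zeta Y)$. Write $\widetilde{\F}_\ell$ for the union of the fields $\F_{\ell^r}$ with $p\nmid r$; it is also the union of the $\F_{q^r}$ with $p\nmid r$. The group studied in \cite{AN} is
$$\Gamma_a(\ell)=\Jac(\mathcal F)(\widetilde{\F}_\ell)^{H_a}\otimes\Z_p.$$
We shall use Weil's formula (\cite{MIL}, \S 11): a morphism of degree $d>1$ from a smooth projective curve over $\overline{\F}_\ell$ to itself has $1+d-t$ fixed points, counted with multiplicity, where $t$ is its trace on the $p$-adic Tate module of the jacobian.

\begin{Theorem}\label{jacobian}
We have $\Gamma_a(\ell)\simeq\cO_K/(j-1)\cO_K$. Consequently:

\noindent 1) if $n$ is the smallest element of $S$ with $\delta_n(a)\ind_P\varepsilon_n\neq0$, or equivalently with $e_{\omega^n}j\notin U^p$, then $\Gamma_a(\ell)\simeq(\Z/p\Z)^n$;

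\noindent 2) if there is no such element, then $d_p\Gamma_a(\ell)=p-1$, and $\Gamma_a(\ell)\simeq(\Z/p\Z)^{p-1}$ if and only if $\ell^{p-1}\not\equiv1\pmod{p^2}$.
\end{Theorem}
\begin{Proof}
We work with points over $\overline{\F}_\ell$. Setting $x=X^p$ and $y=XY^a$ identifies $\mathcal C=\mathcal F/H_a$ with the smooth model of $y^p=x(1-x)^a$. This is a cyclic cover of the line, with group generated by $g:(x,y)\mapsto(x,\zeta^{-1}y)$. It is totally ramified above $0,1,\infty$ and unramified elsewhere, so its genus is $(p-1)/2$.

Since $1+g+\dots+g^{p-1}$ kills $\Jac(\mathcal C)$, the Tate module is an $\cO_K$-module with $\zeta$ acting as $g$. It is free of rank $p-1$ over $\Z_p$, hence free of rank one over $\cO_K$. Thus $\Jac(\mathcal C)[p^\infty]\simeq K/\cO_K$. The $q$-power Frobenius $\Phi$ commutes with $g$, so it acts as a scalar $\varphi\in\cO_K$.

To find $\varphi$, let $N_i$ be the number of $x\in\F_q\setminus\{0,1\}$ with $\ind(x(1-x)^a)=i$, so that $j=-\sum_iN_i\zeta^i$ and $\sum_iN_i=q-2$. The map $g^{-i}\Phi:(x,y)\mapsto(x^q,\zeta^iy^q)$ fixes exactly the three ramification points and the $p$ points above each of these $N_i$ values. Its differential is zero, so these fixed points are simple. Weil's formula gives
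$$\Tr_{K/\Q_p}(\zeta^{-i}\varphi)=q-2-pN_i=\Tr_{K/\Q_p}(\zeta^{-i}j)$$
for all $i$. Hence $\varphi=j$.

Next, pull-back maps $\Jac(\mathcal C)$ onto $\Jac(\mathcal F)^{H_a}$. Indeed, suppose $hD-D={\rm div}(u)$. The norm of $u$ under $H_a$ is constant, and we may scale $u$ to make it $1$. Hilbert's Theorem 90 gives $u=w/hw$, and then $D+{\rm div}(w)$ is $H_a$-invariant. This divisor is a pull-back because $H_a$ acts freely on $\mathcal F$: as $\zeta^{-a},\zeta,1$ are distinct, $h$ fixes only the three coordinate vertices of the plane.

The kernel of pull-back is killed by $p$. It is stable under $g$, which lifts to $(X,Y)\mapsto(\zeta^{-1}X,Y)$. So $\Jac(\mathcal F)^{H_a}[p^\infty]$ is the quotient of $K/\cO_K$ by a finite submodule. It is therefore again isomorphic to $K/\cO_K$, with Frobenius acting as $j$. For $p\nmid r$, the quotient $(j^r-1)/(j-1)\equiv r\pmod\pi$ is a unit. Thus $\Gamma_a(\ell)$ is the kernel of $j-1$ on $K/\cO_K$, which is isomorphic to $\cO_K/(j-1)\cO_K$.

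Finally, $\cO_K/\pi^m\cO_K$ has rank $\min(m,p-1)$, and it is killed by $p$ exactly when $m\leq p-1$. So 1) and 2) follow from Corollary \ref{valuation}.
\end{Proof}

\begin{Corollary}\label{criterion}
Let $n\in S$ and $1\leq a\leq p-2$, with $\delta_n(a)\neq0$. These conditions are equivalent:

\noindent 1) $A(\omega^{1-n})=0$;

\noindent 2) $\varepsilon_n\notin(L^*)^p$;

\noindent 3) $d_p\Gamma_a(\ell)=n$ for some prime $\ell\neq p$;

\noindent 4) $\Gamma_a(\ell)\simeq(\Z/p\Z)^n$ for infinitely many primes $\ell\equiv1\pmod p$.
\end{Corollary}
\begin{Proof}
The equivalence of 1) and 2) is Lemma \ref{units}, and 4) implies 3). If 3) holds, then $\ind_P\varepsilon_n\neq0$ by Theorem \ref{jacobian}, which gives 2).

Assume 2). The classes of $\varepsilon_3,\varepsilon_5,\dots,\varepsilon_n$ lie in distinct eigenspaces of $V$, so the last is not in the span of the others. By Kummer theory, some automorphism of $L(\sqrt[p]{\varepsilon_3},\dots,\sqrt[p]{\varepsilon_n})/L$ moves the last radical and fixes the others. By Chebotarev's theorem, it is the Frobenius of infinitely many primes $P$ of degree one. For these, $n$ is the smallest element of $S$ with $\ind_P\varepsilon_n\neq0$, and Theorem \ref{jacobian} gives 4).
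\end{Proof}

In particular, Vandiver's Conjecture holds for $p$ if and only if every $n\in S$ is the rank of some $\Gamma_a(\ell)$. For this form of the criterion, (\ref{MW}) is unnecessary. Indeed, the equivalence of 2) and 3) does not use it. By Kummer's formula, $(E:Cyc)$ is the class number of $L^+$ (\cite{WAS}, Theorem 8.2), and so (\ref{index}) shows that $A^+=0$ exactly when no $\varepsilon_n$ with $n\in S$ is a $p$-th power.

\begin{thebibliography}{99}
\bibitem{AND} G. W. Anderson, The hyperadelic gamma function, Invent. Math. 95 (1989), 63--131.
\bibitem{AN} B. Angl\`es and F. A. E. Nuccio, On Jacobi sums in $\Q(\zeta_p)$, Acta Arith. 142 (2010), 199--218. Statements are quoted from arXiv:0802.1645.
\bibitem{ARU} V. Arul, On the $\ell$-adic valuation of certain Jacobi sums, arXiv:1910.14249.
\bibitem{GRA} G. Gras, Test of Vandiver's conjecture with Gauss sums -- Heuristics, arXiv:1808.03443.
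\bibitem{GRE} R. Greenberg, On the jacobian variety of some algebraic curves, Compositio Math. 42 (1980), 345--359.
\bibitem{IHA} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. 123 (1986), 43--106.
\bibitem{IWA1} K. Iwasawa, A note on Jacobi sums, Symposia Mathematica 15, Academic Press, 1975, 447--459.
\bibitem{IWA2} K. Iwasawa, Some remarks on Hecke characters, in Algebraic Number Theory (Kyoto, 1976), Japan Soc. Promotion Sci., 1977, 99--108.
\bibitem{KUM} E. E. Kummer, \"Uber die Erg\"anzungss\"atze zu den allgemeinen Reciprocit\"atsgesetzen, J. reine angew. Math. 44 (1852), 93--146.
\bibitem{MW} B. Mazur and A. Wiles, Class fields of abelian extensions of $\Q$, Invent. Math. 76 (1984), 179--330.
\bibitem{MIK} H. Miki, On the $l$-adic expansion of certain Gauss sums and its applications, Adv. Stud. Pure Math. 12 (1987), 87--118.
\bibitem{MIL} J. S. Milne, Jacobian varieties, in Arithmetic Geometry (G. Cornell and J. H. Silverman, eds.), Springer, 1986, 167--212.
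\bibitem{THA} F. Thaine, On the ideal class groups of real abelian number fields, Ann. of Math. 128 (1988), 1--18.
\bibitem{UEH} T. Uehara, On a congruence relation between Jacobi sums and cyclotomic units, J. reine angew. Math. 382 (1987), 199--214.
\bibitem{WAS} L. C. Washington, Introduction to Cyclotomic Fields, second edition, Springer, 1997.
\bibitem{WEI} A. Weil, Numbers of solutions of equations in finite fields, Bull. Amer. Math. Soc. 55 (1949), 497--508.
\end{thebibliography}
\end{document}
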